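# A short proof that most properties of transitive tense logics are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Takahashi proved a general undecidability theorem for properties of finitely axiomatizable extensions of the tense logic $\mathsf{K4}_t$ by simulating a Minsky machine. We give a shorter proof from the word problem for semigroups. It works under a weaker hypothesis, which we show to be optimal.

## 1. Introduction

A *property* is a set $P$ of normal extensions of $\mathsf{K4}_t$. It is *decidable* if the set $\{\varphi:\mathsf{K4}_t\oplus\varphi\in P\}$ is decidable. Let $\mathsf{KC}$ and $\mathsf{DEC}$ be the sets of Kripke complete and of decidable extensions of $\mathsf{K4}_t$.

### Previous results

Thomason [12] proved that Kripke completeness of modal logics is undecidable, and Chagrov [1] developed a general method for such results. Above $\mathsf{K4}_t$, Chagrov and Shehtman [2] proved that consistency, tabularity and coincidence with a fixed tabular logic are undecidable. The most general result I know of is the following.

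> **Theorem (Chen–Takahashi [5]).** If $\mathbb F\not\models\alpha$ and $\mathsf{K4}_t\oplus\alpha\in P\subseteq\mathsf{KC}\cup\mathsf{DEC}$, then $P$ is undecidable.

Here $\mathbb F$ is a particular transitive general frame built from a Minsky machine. It consists of three infinite chains, three auxiliary points, each incident with an arrow, and a reflexive point for each reachable configuration. Thus $\mathbb F$ validates $\mathsf{K4}_t$ and the formula
$$\delta=\Diamond\top\vee\blacklozenge\top,$$
which says that a point has a successor or a predecessor. We need nothing else about $\mathbb F$.

### What is new

We give a simpler proof of a stronger statement.

> **Theorem 1.** If $\delta\to\alpha\notin\mathsf{K4}_t$ and $\mathsf{K4}_t\oplus\alpha\in P\subseteq\mathsf{KC}\cup\mathsf{DEC}$, then $P$ is undecidable.

This contains the Chen–Takahashi theorem at full strength, because $\delta\to\alpha\in\mathsf{K4}_t$ implies $\mathbb F\models\alpha$. Section 4 shows that the new hypothesis cannot be weakened, and so determines exactly which properties contained in $\mathsf{KC}\cup\mathsf{DEC}$ are decidable.

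The proof in [5] uses three families of formulas naming points, further formulas for counters and configurations, and a ten-part lemma describing their truth sets. It then checks four kinds of instruction axioms, both syntactically and semantically.

Here all of that is replaced by one operation, multiplication by a generator of a monoid, which is a walk along four arrows. There are no counters, zero tests or instruction cases. The price is one appeal to the finite model property of $\mathsf{K4}_t$ and a short induction in Lemma 2. These are also what remove $\mathbb F$ from the statement.

### Credit

The following ideas are borrowed.

- Guarding every axiom by $\alpha$, so that the logic collapses to $\mathsf{K4}_t\oplus\alpha$ on positive instances, is Chagrov's scheme [1], as used in [5].
- Coding semigroup presentations by modal axioms is well known in polymodal logic; see [8, Chapter 9].
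- Obtaining incompleteness from the finite and cofinite subsets of a chain is due to Thomason [11]. It is also used in [5].
- Stretching a finite countermodel appears in Kracht [7] and Chen [3] as reflective unfolding. We use a product with a zigzag instead.

Chen's dissertation [4] also concerns decidability in lattices of tense logics. I have not been able to consult its full text, so my comparisons are with [5].

## 2. Conventions and two classical facts

The operators $\Diamond,\Box$ refer to successors, and $\blacklozenge,\blacksquare$ to predecessors. The logic $\mathsf{K4}_t$ is the least tense logic containing $\Diamond\Diamond p\to\Diamond p$. Its Kripke frames are the transitive ones.

A *general frame* is a Kripke frame with a Boolean algebra of *admissible* subsets closed under both diamonds. Valuations in it take admissible values. The formulas valid in a transitive general frame form a normal extension of $\mathsf{K4}_t$. A formula is *valid at a point* if it is true there under every valuation.

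Distance and connectedness ignore the direction of arrows, whereas paths follow it. Put
$$\Delta\varphi=\varphi\vee\Diamond\varphi\vee\blacklozenge\varphi.$$
Then $\Delta^n\varphi$ says that $\varphi$ holds somewhere within distance $n$.

We use two classical results.

**Fact A** (Markov [9], Post [10]). There are a finite alphabet $\Sigma$ and a finite set $E$ of pairs of nonempty words such that the congruence $\sim$ on $\Sigma^*$ generated by $E$ is undecidable.

**Fact B** (by filtration; see [6, §6]). $\mathsf{K4}_t$ is the logic of the finite transitive Kripke frames.

Fix $\Sigma$ and $E$ as in Fact A. Let $M=\Sigma^*/{\sim}$ be the quotient monoid, and write $[u]$ for the class of a word $u$. For $m\in M$ and $a\in\Sigma$ we abbreviate $m[a]$ to $ma$. The empty word is alone in its class, so $1$ is the only element of $M$ not of the form $ma$.

## 3. Proof of Theorem 1

Fix $\alpha$ with $\delta\to\alpha\notin\mathsf{K4}_t$. Let $d$ be its modal depth, and let $p,q$ be variables not occurring in it.

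### Step 1. The frame

By Fact B, $\delta\wedge\neg\alpha$ is true at a point $x_0$ of a finite transitive model $(X,S,V)$. Passing to the component of $x_0$, we may assume that $X$ is connected. Since $\delta$ holds at $x_0$, we have $S\neq\varnothing$.

Let $B=X\times\{0,\dots,d\}$. Write $i\preceq j$ if either $i=j$, or $i$ is even and $|i-j|=1$. This is the zigzag partial order $0\prec1\succ2\prec\cdots$.

Choose integers $|B|<r<s<t$, and rename the letters so that $\Sigma$ is a set of integers greater than $t$. Put $C=\{r,s,t\}\cup\Sigma$ and form the disjoint union
$$W=B\ \sqcup\ \mathbb N\ \sqcup\ (M\times C).$$
We call $M\times\{i\}$ *layer* $i$. The number $i\in\mathbb N$ and the points of layer $i$ have *rank* $i$. The arrows of $W$ are exactly the following.

- **(R1)** $(x,i)\to(y,j)$ within $B$, whenever $xSy$ and $i\preceq j$.
- **(R2)** $(x,0)\to 0$, for all $x\in X$.
- **(R3)** An arrow from each point of rank $i$ to each natural number $j<i$.
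- **(R4)** For all $m\in M$ and $a\in\Sigma$,
$$(m,r)\leftarrow(m,a)\rightarrow(ma,s)\leftarrow(ma,t)\rightarrow(ma,r).$$

Call $U\subseteq W$ admissible if $U\cap\mathbb N$ is finite or cofinite in $\mathbb N$. Denote the resulting structure by $\mathbb G$.

**Lemma 2.** *$\mathbb G$ is a transitive general frame of finite diameter, and $\mathbb G\not\models\alpha$.*

*Proof.* Consider two consecutive arrows. Two (R1) arrows compose because $S$ and $\preceq$ are transitive. An (R1) arrow followed by an (R2) arrow gives an (R2) arrow, because $i\preceq0$ forces $i=0$. Nothing follows an (R2) arrow. An (R3) or (R4) arrow lowers the rank and can only be followed by an (R3) arrow, so the composite is an (R3) arrow. Thus $\mathbb G$ is transitive.

By transitivity, for any $U\subseteq W$ the sets $\Diamond U$ and $\blacklozenge U$ meet $\mathbb N$ in a final and an initial segment respectively. So both are admissible.

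The finite set $B$ is connected: each $X\times\{i\}$ is a copy of $X$, and consecutive copies are linked because $S\neq\varnothing$. It is joined to $0$ by (R2), and every point outside $B\cup\{0\}$ has an arrow to $0$. So the diameter is finite.

Finally, make each variable $p'$ true on the admissible set $V(p')\times\{0,\dots,d\}$. For $i\ge1$, every successor of $(x,i)\in B$ has the form $(y,j)$ with $xSy$ and $j\geq i-1$, and $(y,i)$ is a successor whenever $xSy$. The analogous statement holds for predecessors. By induction on formulas, a formula of modal depth at most $i$ therefore has the same truth value at $(x,i)$ as at $x$. So $\alpha$ is false at $(x_0,d)$. ∎

Let $N$ be the diameter of $\mathbb G$, and define
$$\exists\varphi=\Delta^N\varphi,\qquad \forall\varphi=\neg\exists\neg\varphi,\qquad (\varphi\equiv\psi)=\forall(\varphi\leftrightarrow\psi).$$
In $\mathbb G$ these mean "somewhere", "everywhere" and "have the same truth set".

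### Step 2. Words as formulas

For $i>|B|$, define the variable-free formulas
$$h_i=\Diamond^i\top\wedge\neg\Diamond^{i+1}\top,\qquad \lambda_i=h_i\wedge\blacksquare\blacksquare\bot.$$

The formula $h_i$ says that the longest path from the current point has length $i$. Outside $B$, this length is the rank. A path of length $i>|B|$ starting in $B$ stays in $B\cup\{0\}$, so it repeats a point and can be made longer. Hence *$h_i$ defines the set of points of rank $i$*. The formula $\blacksquare\blacksquare\bot$ holds throughout $M\times C$ and nowhere in $\mathbb N$. Hence *$\lambda_i$ defines layer $i$*, for $i\in C$.

For $i\in C$ and $a\in\Sigma$, put
$$\langle i\rangle\varphi=\lambda_i\wedge\Delta\varphi,\qquad 
\varphi\cdot a=\langle r\rangle\langle t\rangle\langle s\rangle\langle a\rangle(\lambda_r\wedge\varphi).$$
For a word $u=a_1\cdots a_n$, let $\varphi\cdot u=(\cdots(\varphi\cdot a_1)\cdots)\cdot a_n$, which is $\varphi$ when $u$ is empty. Finally, define the variable-free formulas
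$$e=\lambda_r\wedge\bigwedge_{a\in\Sigma}\neg(\top\cdot a),\qquad \varepsilon_{u,v}=(e\cdot u\equiv e\cdot v).$$

**Lemma 3.** *(a) Under any valuation in $\mathbb G$, if $\lambda_r\wedge\varphi$ has truth set $U\times\{r\}$ and $u$ is nonempty, then $\varphi\cdot u$ has truth set $U[u]\times\{r\}$, where $U[u]=\{m[u]:m\in U\}$.*

*(b) If $u\not\sim v$, then $\varepsilon_{u,v}$ is false everywhere in $\mathbb G$.*

*Proof.* (a) By (R4), the operators $\langle a\rangle,\langle s\rangle,\langle t\rangle,\langle r\rangle$ take $U\times\{r\}$ successively to
$$U\times\{a\},\qquad U[a]\times\{s\},\qquad U[a]\times\{t\},\qquad U[a]\times\{r\}.$$
Repeat this for each letter of $u$.

(b) By (a), the truth set of $e$ is $(M\setminus\bigcup_a M[a])\times\{r\}=\{(1,r)\}$. So the truth set of $e\cdot u$ is $\{([u],r)\}$, and that of $e\cdot v$ is $\{([v],r)\}$. ∎

### Step 3. An obstruction to Kripke completeness

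Fix an integer $c>\max C$. Then $h_c$ defines $\{c\}$, and the predecessors of any number $k\ge c$ are exactly the larger numbers. Let $\theta$ be the conjunction of
$$\blacklozenge\top,\qquad 
\blacksquare\bigl(p\to\blacklozenge\Diamond(p\wedge\neg\Diamond p)\bigr),\qquad 
\blacklozenge p\to\blacklozenge\bigl(p\wedge(\blacksquare p\vee\blacksquare\neg p)\bigr).$$

**Lemma 4.** *The formula $\theta$ is valid at $c$ in $\mathbb G$, but at no point of any transitive Kripke frame.*

*Proof.* The first conjunct holds at $c$. The other two hold trivially unless $p$ is true at some number $k>c$. For any such $k$, the predecessor $k+1$ has an arrow to the least natural number satisfying $p$, and $p\wedge\neg\Diamond p$ holds there. This gives the second conjunct.

If only finitely many numbers satisfy $p$, the largest satisfies $p\wedge\blacksquare\neg p$. Otherwise cofinitely many do, and all large numbers satisfy $p\wedge\blacksquare p$. This gives the third conjunct.

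Now suppose that $\theta$ is valid at a point $x$ of a transitive Kripke frame. Then $x$ has a predecessor. For any predecessor $y$ of $x$, making $p$ true only at $y$ in the second conjunct shows that $y$ is irreflexive and has a predecessor. By transitivity there is a chain
$$\cdots\to y_2\to y_1\to y_0\to x$$
in which the $y_i$ are irreflexive, and hence distinct. Making $p$ true exactly at $y_0,y_2,y_4,\dots$ falsifies the third conjunct at $x$, a contradiction. ∎

### Step 4. The reduction

Let $\Gamma$ be the conjunction of the following finitely many formulas.

- **(A1)** $p\cdot\ell\equiv p\cdot\ell'$, for $(\ell,\ell')\in E$.
- **(A2)** $(p\equiv q)\to(p\cdot a\equiv q\cdot a)$, for $a\in\Sigma$.
- **(A3)** $\exists h_c\wedge\forall(h_c\to\theta)$.

Then $\mathbb G\models\Gamma$. Indeed, (A1) holds by Lemma 3(a), (A2) by the meaning of $\equiv$, and (A3) by Lemma 4. Put
$$L_0=\mathsf{K4}_t\oplus(\alpha\vee\Gamma).$$

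**Lemma 5.** *(a) If $u\sim v$, then $\alpha\vee\varepsilon_{u,v}\in L_0$.*

*(b) Every Kripke frame for $L_0$ validates $\alpha$.*

*Proof.* (a) The set $T=\{\psi:\alpha\vee\psi\in L_0\}$ contains $\mathsf{K4}_t$ and is closed under modus ponens. It contains all substitution instances of (A1) and (A2), since $p,q$ do not occur in $\alpha$.

As $\forall$ is a normal box operator, $\mathsf{K4}_t$ proves that $\equiv$ is reflexive, symmetric and transitive. So it suffices to show $\varepsilon_{u,v}\in T$ when $u=w\ell z$ and $v=w\ell'z$ with $(\ell,\ell')\in E$. For this, substitute $e\cdot w$ for $p$ in (A1), and then apply (A2) once for each letter of $z$.

(b) Suppose that $\alpha$ is false at a point $y$ of a Kripke frame for $L_0$ under some valuation. Changing the values of $p,q$ leaves $\alpha$ false there, so $\Gamma$ is valid at $y$. By (A3), some point $x$ within distance $N$ of $y$ satisfies $h_c$. As $h_c$ is variable-free, (A3) makes $\theta$ valid at $x$. The frame is transitive, so this contradicts Lemma 4. ∎

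For words $u,v$, define
$$L_{u,v}=\mathsf{K4}_t\oplus\bigl(\alpha\vee(\Gamma\wedge\neg\varepsilon_{u,v})\bigr).$$
Its axiom is computable from $u,v$, since $\alpha$, $\Gamma$, $N$ and $C$ are fixed. Clearly $L_0\subseteq L_{u,v}\subseteq\mathsf{K4}_t\oplus\alpha$.

**Suppose $u\sim v$.** Then $L_{u,v}$ contains $\alpha\vee\neg\varepsilon_{u,v}$ and, by Lemma 5(a), also $\alpha\vee\varepsilon_{u,v}$. So it contains $\alpha$, and $L_{u,v}=\mathsf{K4}_t\oplus\alpha\in P$.

**Suppose $u\not\sim v$.** Then $\mathbb G\models L_{u,v}$ by Lemma 3(b), so $\alpha\notin L_{u,v}$ by Lemma 2. By Lemma 5(b), $L_{u,v}$ is Kripke incomplete. Moreover, for all words $w,z$,
$$w\sim z\iff\alpha\vee\varepsilon_{w,z}\in L_{u,v}.$$
The forward direction is Lemma 5(a). If $w\not\sim z$, then $\mathbb G$ refutes $\alpha\vee\varepsilon_{w,z}$ by Lemmas 2 and 3(b), which gives the converse. So $L_{u,v}$ is also undecidable, and therefore $L_{u,v}\notin P$.

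Thus $L_{u,v}\in P$ if and only if $u\sim v$. By Fact A, $P$ is undecidable. This proves Theorem 1. ∎

## 4. The hypothesis is optimal

This section is not needed for the Chen–Takahashi theorem. Put $D=\mathsf{K4}_t\oplus\delta$.

**Corollary 6.** *A property $P\subseteq\mathsf{KC}\cup\mathsf{DEC}$ is decidable if and only if it contains no finitely axiomatizable logic other than $\mathsf{K4}_t$ and $D$.*

*Proof.* The logic $\mathsf{K4}_t$ is finitely axiomatized and has the finite model property, so it is decidable. We can therefore decide which of the following cases holds for a given formula $\varphi$.

1. $\varphi\in\mathsf{K4}_t$. Then $\mathsf{K4}_t\oplus\varphi=\mathsf{K4}_t$.

2. $\varphi\notin\mathsf{K4}_t$ but $\delta\to\varphi\in\mathsf{K4}_t$. Then $\varphi\in D$, and in some model $\varphi$ is false at a point with no successors or predecessors. Replace each variable by its truth value there. This gives a variable-free instance $\varphi'$ that is false at every such point. So $\varphi'\to\delta\in\mathsf{K4}_t$, and $\mathsf{K4}_t\oplus\varphi=D$.

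3. $\delta\to\varphi\notin\mathsf{K4}_t$. Then $\varphi$ is refuted in a connected transitive frame with at least one arrow. Such a frame validates $D$, so $\mathsf{K4}_t\oplus\varphi$ is neither $\mathsf{K4}_t$ nor $D$.

If $P$ contains a logic from case 3, it is undecidable by Theorem 1. Otherwise, whether $\mathsf{K4}_t\oplus\varphi\in P$ depends only on which case holds, so $P$ is decidable. ∎

In particular, if $\delta\to\alpha\in\mathsf{K4}_t$, then $P=\{\mathsf{K4}_t\oplus\alpha\}$ is decidable. This $P$ is contained in $\mathsf{DEC}$, since the three cases also decide membership in $D$. So Theorem 1 fails for every $\alpha$ that it excludes.

The two exceptional logics agree with Kracht's theorem [7] that the lattice of extensions of $\mathsf{K4}_t$ has just one splitting pair. For the analogous connection between splittings and decision problems above $\mathsf K$, see [13].

For applications, take $\alpha=\neg\delta$, which axiomatizes the logic of one irreflexive point. Theorem 1 then shows that Kripke completeness, canonicity, the finite model property, tabularity and decidability are all undecidable. Taking $\alpha=\bot$ and $P=\{\mathsf{K4}_t\oplus\bot\}$ shows that consistency is undecidable.
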